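\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Optimal uniform approximation by randomized Hadamard features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fast substitute for a Gaussian matrix that is obtained by
stacking $m$ blocks $HD_\ell$, where $H$ is an $n\times n$ Hadamard matrix and
the $D_\ell$ are independent Gaussian diagonal matrices. We determine how many
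blocks are needed for nonlinear averages of the output to be within
$\varepsilon$ of their Gaussian values for all inputs simultaneously. For a
Lipschitz function and inputs in the unit ball the answer is of order
$\varepsilon^{-2}\log n$. This closes the gap between the upper and lower
bounds of Cherapanamjeri and Nelson. For approximating the Gaussian kernel on
a set of diameter $R$ the answer is of order $\varepsilon^{-2}\log(nR)$, where
the previous bound was quadratic in $R$. Hadamard features therefore satisfy
the uniform guarantee of Rahimi and Recht for unstructured features. Sampling
from the rows, in the way Kueng, Rauhut and Terstiege sample from a design,
reduces the number of features to $O(\varepsilon^{-2}n)$ and
$O(\varepsilon^{-2}n\log R)$, respectively. The main new tool is a
transportation argument that reveals the worst input one coordinate at a time.
\end{abstract}
\maketitle

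\section{Introduction}

\subsection{The random feature problem}

Many algorithms apply a random matrix to a vector $x\in\R^n$, pass the entries
through a function $f$, and average the results. If the rows $a_1,\dots,a_M$
are standard Gaussian and $\gamma$ is a standard normal variable, then
\begin{equation}\label{eq:approx}
\frac1M\sum_{j=1}^M f(\ip{a_j}{x})\approx \E f(\|x\|_2\gamma).
\end{equation}
The choice $f(y)=|y|$ embeds $\ell_2$ into $\ell_1$. For $f=\cos$ the right
hand side is the Gaussian kernel $e^{-\|x\|_2^2/2}$, and one obtains the random
Fourier features of Rahimi and Recht \cite{RR}. They proved that
\begin{equation}\label{eq:RR}
M\ge C\varepsilon^{-2}n\log(nR/\varepsilon)
\end{equation}
rows give accuracy $\varepsilon$ for \emph{all} $\|x\|_2\le R$ at once; see
\cite{SS} for a refinement. Such uniformity matters whenever the input may
depend on the matrix, for instance when it is found by optimizing over the
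features.

A Gaussian matrix with this many rows takes at least $n^2$ operations to
apply. The problem is to obtain the same guarantee from a matrix that can be
applied in nearly linear time.

\subsection{Randomized Hadamard transforms}

Let $H\in\{\pm1\}^{n\times n}$ satisfy $H^TH=nI$. After padding the input with
zeros we may take the Walsh--Hadamard matrix, which can be applied in
$O(n\log n)$ operations. Let $D_1,\dots,D_m$ be diagonal matrices with
independent standard normal diagonal entries, and define $a_{\ell k}\in\R^n$ by
\[
\ip{a_{\ell k}}{x}=(HD_\ell x)_k,\qquad 1\le\ell\le m,\quad 1\le k\le n.
\]
Each $a_{\ell k}$ is a standard Gaussian vector, but one row of a block
determines all the others. The error in \eqref{eq:approx} is now
\[
\Delta_f(x)=\frac1{mn}\sum_{\ell,k}f(\ip{a_{\ell k}}{x})-\E f(\|x\|_2\gamma).
\]

Products of Hadamard and random diagonal matrices were used for dimension
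reduction by Ailon and Chazelle \cite{AC}. They entered kernel approximation
with the Fastfood construction \cite{LSS}, see also \cite{Yu}, whose analysis
concerns a fixed pair of inputs. The first uniform results, and to our
knowledge the best ones so far, are due to Cherapanamjeri and Nelson
\cite{CN}. For $1$-Lipschitz $f$ they showed that
$\sup_{\|x\|_2\le1}|\Delta_f(x)|\le\varepsilon$ with probability $1-\delta$ if
\begin{equation}\label{eq:CN}
m\ge C\varepsilon^{-2}\log^5(n/\varepsilon)\log(2/\delta).
\end{equation}
They also showed that order $\varepsilon^{-2}\log(n/\delta)$ is necessary
\cite[Theorem A.1]{CN}. For the Gaussian kernel their number of blocks is
$\varepsilon^{-2}R^2$, up to logarithmic factors. Two questions remain. What
is the correct number of blocks in \eqref{eq:CN}? And can Hadamard features
attain the logarithmic dependence on $R$ in \eqref{eq:RR}? We answer both.

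\subsection{Designs and the small ball method}

Our sampling step follows the work of Kueng, Rauhut and Terstiege \cite{KRT} on
low rank matrix recovery. They use the small ball method of Koltchinskii and
Mendelson \cite{KM,Me} in the form given by Tropp \cite{Tr}. This method needs
two pieces of information about a random measurement: a uniform estimate for
its one-dimensional marginals, and a bound for a Rademacher sum of independent
copies, the mean empirical width. The idea of \cite{KRT} is that Gaussian
vectors can therefore be replaced by samples from any finite set that supplies
both. In their case the set is a $4$-design. We need a notion of design adapted
to a function that is not a polynomial.

\begin{definition}
A finite family $a_1,\dots,a_N\in\R^n$ is an \emph{$(f,R,\varepsilon)$-design}
if
\[
\Big|\frac1N\sum_{j=1}^N f(\ip{a_j}{x})-\E f(\|x\|_2\gamma)\Big|\le\varepsilon
\qquad\text{for all }\|x\|_2\le R.
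\]
\end{definition}

We first determine when the rows $a_{\ell k}$ form such a design. Then we bound
their mean empirical width and sample from them. In \cite{KRT} the design
property is a hypothesis. Here it is the main thing to be proved, and this step
requires a new argument.

\section{Main results}

Throughout, $C$ and $c$ denote positive absolute constants whose values may
change from line to line.

\subsection{Lipschitz functions}

Our first result shows that the lower bound of \cite{CN} is the truth.

\begin{theorem}\label{thm:lip}
Let $f:\R\to\R$ be $1$-Lipschitz and $\varepsilon,\delta\in(0,1)$. If
\[
m\ge C\varepsilon^{-2}\log(2n/\delta),
\]
then with probability at least $1-\delta$ the vectors $a_{\ell k}$ form an
$(f,1,\varepsilon)$-design.
\end{theorem}

\subsection{The Gaussian kernel}

Rescaling Theorem~\ref{thm:lip} to a ball of radius $R$ costs a factor $R^2$.
For the cosine this loss can be avoided.

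\begin{theorem}\label{thm:cos}
Let $R\ge2$ and $\varepsilon,\delta\in(0,1)$. If
\[
m\ge C\varepsilon^{-2}\log(nR/\delta),
\]
then with probability at least $1-\delta$,
\begin{equation}\label{eq:cos}
\Big|\frac1{mn}\sum_{\ell,k}\cos\ip{a_{\ell k}}{x}-e^{-\|x\|_2^2/2}\Big|
\le\varepsilon\qquad\text{for all }\|x\|_2\le R.
\end{equation}
\end{theorem}

For constant $\delta$ the total number $mn$ of rows is thus at most of the
order in \eqref{eq:RR}. The factor $\log(nR)$ cannot be reduced.

\begin{proposition}\label{prop:lower}
Let $R\ge2$, $0<\varepsilon\le1/400$ and $m\ge\varepsilon^{-2}$. Then
\eqref{eq:cos} has probability at most $48\,e^{2500m\varepsilon^2}/(nR)$.
\end{proposition}

\subsection{Sampling from the design}

The factor $\log n$ is necessary for the number of blocks, but it disappears
from the number of features if we keep only a sample of the rows. For a
bounded nonempty set $T\subset\R^n$ let $w(T)=\E\sup_{x\in T}|\ip gx|$, where
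$g$ is a standard Gaussian vector.

\begin{theorem}\label{thm:sample}
Let $m\ge\log(2n)$, and draw $b_1,\dots,b_M$ independently and uniformly from
the $mn$ vectors $a_{\ell k}$.
\begin{enumerate}
\item[(a)] If $f$ is $1$-Lipschitz and $T$ lies in the unit ball, then
\[
\E\sup_{x\in T}\Big|\frac1M\sum_{j=1}^M f(\ip{b_j}{x})-\E f(\|x\|_2\gamma)\Big|
\le C\frac{w(T)}{\sqrt M}+C\sqrt{\frac{\log(2n)}m}.
\]
\item[(b)] If $T$ lies in the ball of radius $R\ge2$, then
\begin{multline*}
\E\sup_{x\in T}\Big|\frac1M\sum_{j=1}^M\cos\ip{b_j}{x}-e^{-\|x\|_2^2/2}\Big|\\
\le C\frac{\min\{w(T),\sqrt{n\log R}\}}{\sqrt M}+C\sqrt{\frac{\log(nR)}m}.
\end{multline*}
\end{enumerate}
\end{theorem}

In each bound the first term is the one that the usual argument gives for $M$
independent Gaussian rows.

\subsection{Extensions}\label{sec:ext}

\subsubsection{All Lipschitz functions at once}
Let $\mu_x$ be the empirical distribution of the $mn$ numbers
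$\ip{a_{\ell k}}{x}$, and let $d_W$ be the $1$-Wasserstein distance. Then
\begin{equation}\label{eq:W}
\E\sup_{\|x\|_2\le1}d_W\big(\mu_x,N(0,\|x\|_2^2)\big)
\le C\sqrt{\frac{\log(2nm)}m}.
\end{equation}
So the function $f$ may also be chosen after the matrix has been drawn.

\subsubsection{Other radial kernels}
Consider a kernel $\E e^{-S^2\|x\|_2^2/2}$, where $S\ge0$ and $\E S^2\le1$. Up
to scaling this includes the rational quadratic kernels and the Mat\'ern
kernels of order greater than one. Multiply each $b_j$ by an independent copy
$S_j$ of $S$. Then Theorem~\ref{thm:sample}(b) holds for this kernel, with
$\sqrt{n\log R}$ in place of the minimum.

\section{Applications to feature maps and embeddings}

In this section $H$ is the Walsh--Hadamard matrix. The statements hold with
probability $0.99$, by Theorem~\ref{thm:sample} and Markov's inequality.

\subsection{Fast Fourier features}
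Take $m=\lceil C\varepsilon^{-2}\log(nR)\rceil$ and
$M=\lceil C\varepsilon^{-2}n\log R\rceil$, and put
\[
z(x)=M^{-1/2}\big(\cos\ip{b_j}{x},\ \sin\ip{b_j}{x}\big)_{j\le M}\in\R^{2M}.
\]
Then
\[
\big|\ip{z(x)}{z(y)}-e^{-\|x-y\|_2^2/2}\big|\le\varepsilon
\qquad\text{whenever }\|x-y\|_2\le R.
\]
Computing $z(x)$ takes $O(\varepsilon^{-2}n\log n\,\log(nR))$ operations. A
dense matrix with the same number of rows takes order
$\varepsilon^{-2}n^2\log R$.

\subsection{Embeddings into $\ell_1$}
Take $f(y)=|y|$, a subset $T$ of the unit sphere,
$m=\lceil C\varepsilon^{-2}\log(2n)\rceil$ and $M\ge C\varepsilon^{-2}w(T)^2$.
The matrix $\Phi$ with rows $b_j$ then satisfies
\[
1-\varepsilon\le\sqrt{\pi/2}\;M^{-1}\|\Phi x\|_1\le1+\varepsilon
\qquad\text{for all }x\in T.
\]
For the whole sphere, this embeds $\ell_2^n$ into $\ell_1^M$ with
$M=O(\varepsilon^{-2}n)$, using $O(\varepsilon^{-2}n\log^2n)$ operations per
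vector. For $\varepsilon=1/4$ the lower estimate gives
$\inf_{x\in T}\|\Phi x\|_2\ge\sqrt M/2$. This is the kind of bound from which
recovery guarantees are derived in \cite{KRT,Tr}.

\subsection{Outlook}
Our matrices are those of \cite{CN}. The original Fastfood map has further
random factors, including a different orthogonal transformation of the input
in each block. Our proof uses that all blocks see the input in the same
coordinates, so it does not cover that variant.

\section{Proofs}

Let $H_i$ be the $i$-th column of $H$, and let $g_i\in\R^m$ collect the $i$-th
diagonal entries of $D_1,\dots,D_m$. The numbers $\ip{a_{\ell k}}{x}$ are the
entries of the $n\times m$ matrix
\[
Y(x)=\sum_{i=1}^n x_iH_ig_i^T.
\]
For any $n\times m$ matrix $Y$ we write
$\av f(Y)=\frac1{nm}\sum_{k,\ell}f(Y_{k\ell})$. Since the columns of $H$ are
orthogonal,
\begin{equation}\label{eq:orth}
\frac1{nm}\Big\|\sum_iH_iu_i^T\Big\|_F^2=\frac1m\sum_i\|u_i\|_2^2
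\qquad\text{for }u_1,\dots,u_n\in\R^m.
\end{equation}
The standard inequalities that we use are collected in the appendix.

A union bound over a net cannot give our results. For sparse $x$ the deviation
probability is only $e^{-O(\varepsilon^2m)}$, while a net has exponentially
many points in $n$. Instead we reveal the worst input one coordinate at a time,
starting with the largest. Each coordinate carries $O(\log n)$ bits of
information, and the next lemma turns this into a bound on how far the
Gaussian variables must be moved to make them fresh again.

The lemma builds on known ideas. Step by step couplings controlled by entropy
are due to Marton \cite{Ma} and Talagrand \cite{Ta}. Selection bias is bounded
by information in \cite{RZ,XR}, and at several scales in \cite{AAV}. A related
estimate in continuous time is due to Yor \cite{Yo}. What we need is a version
with random decreasing weights.

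\begin{lemma}\label{lem:replace}
Let $\Omega$ be a set of words of length $N$ over an alphabet with at most $K$
letters, where $K\ge N$. For each $\omega\in\Omega$, let
$Z_1^\omega,\dots,Z_N^\omega$ be independent standard Gaussian vectors in
$\R^m$. Assume that $Z_t^\omega=Z_t^{\omega'}$ whenever $\omega$ and $\omega'$
have the same first $t$ letters. Let $\hat\omega$ be any random word in
$\Omega$ on the same probability space, and put
\[
Z_t=Z_t^{\hat\omega},\qquad
\G_t=\sigma(\hat\omega_1,\dots,\hat\omega_t,Z_1,\dots,Z_{t-1}).
\]
Then there are random vectors $\tilde Z_1,\dots,\tilde Z_N$ with the following
properties.
\begin{enumerate}
\item[(i)] $\tilde Z_t$ is standard Gaussian, independent of $\G_t$, and
measurable with respect to $\sigma(\G_t,Z_t)$.
\item[(ii)] If $w_1\ge\dots\ge w_N\ge0$, each $w_t$ is $\G_t$-measurable, and
$\sum_tw_t\le V$ for a constant $V$, then
\[
\E\sum_{t=1}^Nw_t\|Z_t-\tilde Z_t\|_2^2\le V(4\log K+2).
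\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a prefix $u$ of length $t$, let
\[
q_t(u;z_1,\dots,z_t)=\PP\big((\hat\omega_1,\dots,\hat\omega_t)=u\ \big|\
Z_1^u=z_1,\dots,Z_t^u=z_t\big)\le1.
\]
This is the density of $(\hat\omega_1,\dots,\hat\omega_t,Z_1,\dots,Z_t)$ with
respect to the product of counting measure and standard Gaussian measure. Let
$\bar q_t$ be its Gaussian integral over $z_t$, and let $q_0=1$. The
conditional law $\nu_t$ of $Z_t$ given $\G_t$ has density $q_t/\bar q_t$ with
respect to Gaussian measure. The conditional probability of the $t$-th letter,
given the earlier letters and $Z_1,\dots,Z_{t-1}$, is $\bar q_t/q_{t-1}$.

Evaluate these functions at $\hat\omega$ and $Z_1,\dots,Z_N$, where they are
almost surely positive, and set
\[
\lambda_t=\log(q_t/\bar q_t),\qquad \iota_t=\log(q_{t-1}/\bar q_t)\ge0.
\]
Then
\begin{equation}\label{eq:budget}
\sum_{j\le t}(\lambda_j-\iota_j)=\log q_t\le0\qquad\text{for every }t.
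\end{equation}
The letters of conditional probability below $e^{-y}$ have total conditional
probability at most $Ke^{-y}$. Hence $\PP(\iota_t>y)\le Ke^{-y}$, and
\begin{equation}\label{eq:surprise}
\E(\iota_t-2\log K)_+\le1/K.
\end{equation}
The negative part of $\lambda_t$ has expectation at most $1/e$, since
$-y\log y\le1/e$. Together with \eqref{eq:budget}, this shows that every
$\lambda_t$ is integrable.

Let $\tilde Z_t$ be the image of $Z_t$ under the map that
Theorem~\ref{thm:talagrand} associates with $\nu_t$. Then (i) holds, and
\[
\E\big[\|Z_t-\tilde Z_t\|_2^2\,\big|\,\G_t\big]\le2\,\E[\lambda_t\,|\,\G_t].
\]
Put $w_{N+1}=0$. Summation by parts and \eqref{eq:budget} give
\[
\sum_tw_t(\lambda_t-\iota_t)=\sum_t(w_t-w_{t+1})\log q_t\le0.
\]
Using that $w_t$ is $\G_t$-measurable, and then \eqref{eq:surprise}, we obtain
\[
\E\sum_tw_t\|Z_t-\tilde Z_t\|_2^2\le2\,\E\sum_tw_t\lambda_t
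\le2\,\E\sum_tw_t\iota_t\le2V\Big(2\log K+\frac NK\Big).\qedhere
\]
\end{proof}

\subsection{A bound for general functions}

For $s\ge0$ let $f_s(y)=\E f(y+s\gamma)$. The Lipschitz constant $\Lip(f_s)$
is non-increasing in $s$. Theorems~\ref{thm:lip} and~\ref{thm:cos} both follow
from the next estimate.

\begin{proposition}\label{prop:general}
Let $f$ be $L$-Lipschitz, and let $R,J>0$ satisfy
$\int_0^R\Lip(f_s)\,ds\le J\le RL$. Then
\[
\E\sup_{\|x\|_2\le R}|\Delta_f(x)|\le CJ\sqrt{\frac{\log(2nRL/J)}m}.
\]
\end{proposition}

\begin{proof}
Put $\eta=J/(nL)$ and $Q=R/\eta\ge1$, and let
$\X=\{x\in\eta\Z^n:\|x\|_2\le R\}$. Steps 1 to 3 treat the grid $\X$, and
Step~4 passes to the ball.

\emph{Step 1: interpolation.} We may assume that $g_i=B_i(1)$ for independent
standard Brownian motions $B_i$ in $\R^m$. Let $x\in\X$ and $0<s\le R$. If
$\|x\|_2>s$, let $\theta_s\in(0,\max_ix_i^2)$ be the unique solution of
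\[
\sum_i\min\{x_i^2,\theta_s\}=s^2.
\]
If $\|x\|_2\le s$, let $\theta_s=R^2$. In both cases the sum equals
$\rho_s^2$, where $\rho_s=\min\{\|x\|_2,s\}$. Define
\[
\tau_{i,s}=(1-\theta_s/x_i^2)_+,\qquad
Y_s(x)=\sum_ix_iH_iB_i(\tau_{i,s})^T,\qquad
F_s(x)=\av f_{\rho_s}(Y_s(x)),
\]
with $\tau_{i,s}=0$ if $x_i=0$. Thus coordinate $i$ withholds the variance
$\min\{x_i^2,\theta_s\}$, and $f$ is smoothed by the total variance withheld.

We have $F_R(x)=\E f(\|x\|_2\gamma)$. As $s\to0$, the variable $F_s(x)$
converges in $L^1$ to $\av f(Y(x))$. Let $\hat x$ maximize $\Delta_f$ over the
finite set $\X$. Then
\begin{equation}\label{eq:telescope}
\E\max_{x\in\X}\Delta_f(x)
=\sum_{s\in\{R/2,R/4,\dots\}}\E\big[F_s(\hat x)-F_{2s}(\hat x)\big].
\end{equation}

\emph{Step 2: encoding.} Fix one value of $s$ in this sum. For $x\in\X$ put
\[
v_i=\min\{x_i^2,\theta_{2s}\}-\min\{x_i^2,\theta_s\}
=x_i^2(\tau_{i,s}-\tau_{i,2s}).
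\]
Then $\sum_iv_i=\rho_{2s}^2-\rho_s^2\le3s^2$, and $v_i$ is a non-decreasing
function of $|x_i|$. If $\tau_{i,2s}>0$, then $v_i$ takes the largest possible
value $\theta_{2s}-\theta_s$.

We assign to $x$ a word of length $2n$, made of three parts:
\begin{enumerate}
\item an \emph{old} letter for each $i$ with $\tau_{i,2s}>0$, in increasing
order of $i$;
\item a \emph{new} letter for each $i$ with $v_i>0$, in decreasing order of
$|x_i|$, with ties broken by the index;
\item blanks in the remaining positions.
\end{enumerate}
A letter that is not blank records whether it is old or new, together with
$(i,x_i,\|x\|_2,\theta_s,\theta_{2s})$.

There are at most $3Q$ values of $x_i$. Any sum of squares of coordinates lies
in $\eta^2\Z\cap[0,R^2]$ and so takes at most $2Q^2$ values. Either
$\theta_s=R^2$ or
\[
\theta_s=\frac{s^2-\sum_{i:\,x_i^2\le\theta_s}x_i^2}{\#\{i:x_i^2>\theta_s\}}.
\]
So $\theta_s$ takes at most $3nQ^2$ values, and the same is true of
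$\theta_{2s}$. The alphabet therefore has at most $108n^3Q^7+1\le K:=(2nQ)^7$
letters.

To an old and a new letter with index $i$ we attach, respectively, the vectors
\[
\frac{B_i(\tau_{i,2s})}{\sqrt{\tau_{i,2s}}}\qquad\text{and}\qquad
\frac{B_i(\tau_{i,s})-B_i(\tau_{i,2s})}{\sqrt{\tau_{i,s}-\tau_{i,2s}}}.
\]
To a blank in position $t$ we attach the $t$-th member of an auxiliary
independent sequence of standard Gaussian vectors. Each attached vector is
specified by the letter and its position. For a fixed word these vectors are
independent and standard Gaussian.

We can thus apply Lemma~\ref{lem:replace} to the word of $\hat x$. Let $i_t$ be
the index recorded in position $t$. Put $w_t=v_{i_t}$, with $w_t=0$ for a
blank. The weight $w_t$ is determined by the $t$-th letter. The weights are
non-increasing, and their sum is at most $6s^2$ because each index occurs at
most twice. Hence
\begin{equation}\label{eq:cost}
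\E\sum_tw_t\|Z_t-\tilde Z_t\|_2^2\le Cs^2\log(2nQ).
\end{equation}

\emph{Step 3: replacement.} In this step all quantities are evaluated at
$\hat x$. By construction,
\[
Y_s=Y_{2s}+\sum_{t\text{ new}}\sgn(\hat x_{i_t})\sqrt{w_t}\,H_{i_t}Z_t^T.
\]
For $0\le t\le2n$ define
\[
\tilde Y^{(t)}=Y_{2s}+\sum_{j\le t,\ j\text{ new}}
\sgn(\hat x_{i_j})\sqrt{w_j}\,H_{i_j}\tilde Z_j^T,
\qquad r_t^2=\rho_{2s}^2-\sum_{j\le t,\ j\text{ new}}w_j,
\]
and $X_t=\av f_{r_t}(\tilde Y^{(t)})$. Write $\tilde Y=\tilde Y^{(2n)}$. Then
$X_0=F_{2s}$ and $X_{2n}=\av f_{\rho_s}(\tilde Y)$.

We claim that $\E X_t=\E X_{t-1}$. The two variables agree unless the $t$-th
letter is new, and this event belongs to $\G_t$. On this event all old letters
precede position $t$, so $Y_{2s}$ is determined by $\G_t$. So are
$\tilde Y^{(t-1)}$, $r_{t-1}$, $w_t$, $i_t$ and $\hat x_{i_t}$. The entries of
$H$ are $\pm1$, so by Lemma~\ref{lem:replace}(i) every entry of
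$\tilde Y^{(t)}-\tilde Y^{(t-1)}$ has conditional law $N(0,w_t)$. The claim now
follows from the identity
$\E f_r(y+\sqrt w\gamma)=f_{\sqrt{r^2+w}}(y)$. Consequently,
\[
\E[F_s-F_{2s}]=\E\big[\av f_{\rho_s}(Y_s)-\av f_{\rho_s}(\tilde Y)\big].
\]

If $\|\hat x\|_2\le s$, the word consists of blanks and $Y_s=\tilde Y$.
Otherwise $\rho_s=s$. The new letters have distinct indices, so the
Cauchy--Schwarz inequality, \eqref{eq:orth} and \eqref{eq:cost} give
\[
\E[F_s-F_{2s}]\le\Lip(f_s)
\Big(\frac1m\E\sum_{t\text{ new}}w_t\|Z_t-\tilde Z_t\|_2^2\Big)^{1/2}
\le Cs\Lip(f_s)\sqrt{\frac{\log(2nQ)}m}.
\]
We insert this in \eqref{eq:telescope} and use
$s\Lip(f_s)\le2\int_{s/2}^s\Lip(f_u)\,du$. The same argument applies to $-f$,
and both maxima are non-negative because $\Delta_f(0)=0$. Therefore
\begin{equation}\label{eq:grid}
\E\max_{x\in\X}|\Delta_f(x)|\le CJ\sqrt{\frac{\log(2nQ)}m}.
\end{equation}

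\emph{Step 4: leaving the grid.} For fixed $k$, the $m$ variables
$f(\ip{a_{\ell k}}{x})-f(\ip{a_{\ell k}}{y})$ are independent and have
subgaussian norm at most $CL\|x-y\|_2$. We center them, average over $\ell$,
and apply the triangle inequality over $k$. This gives
\[
\|\Delta_f(x)-\Delta_f(y)\|_{\psi_2}\le CL\|x-y\|_2/\sqrt m.
\]
Rounding the coordinates towards zero maps the ball of radius $R$ into $\X$
and moves each point by at most $d=\eta\sqrt n\le R$. For $u\le R$ the ball is
covered by $(3R/u)^n$ balls of radius $u$. By Theorem~\ref{thm:dudley}, the
expected supremum of the rounding error is at most
\[
\frac{CL}{\sqrt m}\int_0^d\sqrt{n\log(3R/u)}\,du
\le CLd\sqrt{\frac{n\log(3R/d)}m}\le CJ\sqrt{\frac{\log(3Q)}m}.
\]
Since $Q=nRL/J$, this and \eqref{eq:grid} prove the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lip}}

Let $U=\sup_{\|x\|_2\le1}|\Delta_f(x)|$. Proposition~\ref{prop:general} with
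$R=L=J=1$ gives $\E U\le C\sqrt{\log(2n)/m}\le\varepsilon/2$. By
\eqref{eq:orth}, replacing the $g_i$ by other vectors $g_i'$ changes $U$ by at
most $m^{-1/2}(\sum_i\|g_i-g_i'\|_2^2)^{1/2}$. Gaussian concentration yields
$\PP(U>\varepsilon)\le e^{-m\varepsilon^2/8}\le\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:cos}}

For $f=\cos$ we have $f_s=e^{-s^2/2}\cos$. So Proposition~\ref{prop:general}
applies with $L=1$ and $J=\sqrt{\pi/2}\le R$, and gives
\begin{equation}\label{eq:cosmean}
\E\sup_{\|x\|_2\le R}|\Delta_{\cos}(x)|\le C\sqrt{\frac{\log(nR)}m}.
\end{equation}
By assumption this is at most $\varepsilon/2$. Replacing one of the independent
matrices $D_\ell$ changes the supremum by at most $2/m$. By the bounded
differences inequality, the supremum exceeds $\varepsilon$ with probability at
most $e^{-m\varepsilon^2/8}\le\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

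Let $p=\lfloor R/2\rfloor\ge R/4$ and $\kappa=50\varepsilon\le1/8$. For
$1\le i\le n$ and $1\le j\le p$ put
\[
u_{ij\ell}=\cos(jg_{i\ell})-e^{-j^2/2},\qquad
P_{ij}=\prod_{\ell=1}^m(1+\kappa u_{ij\ell}),\qquad
P=\frac1{np}\sum_{i,j}P_{ij}.
\]
Then $\E P=1$. The covariances
\[
c_{jj'}=\E u_{ij\ell}u_{ij'\ell}=e^{-(j^2+j'^2)/2}(\cosh(jj')-1)
\]
lie between $0$ and $e^{-(j-j')^2/2}$. Hence
\[
\operatorname{Cov}(P_{ij},P_{ij'})=(1+\kappa^2c_{jj'})^m-1
\le c_{jj'}e^{m\kappa^2}.
\]
Different values of $i$ give independent variables, and
$\sum_{h\in\Z}e^{-h^2/2}\le3$. Thus
$\operatorname{Var}P\le3e^{m\kappa^2}/(np)$.

Suppose that \eqref{eq:cos} holds. We apply it to $je_i$ and $2je_i$, and use
that the cosine is even and that $2\cos^2y=1+\cos2y$. This gives
\[
\frac1m\sum_\ell u_{ij\ell}\le\varepsilon,\qquad
\frac1m\sum_\ell u_{ij\ell}^2\ge\frac{(1-e^{-j^2})^2}2-\frac52\varepsilon
\ge\frac16.
\]
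Since $\log(1+y)\le y-y^2/4$ for $|y|\le1/2$, it follows that
\[
\log P_{ij}\le m(\kappa\varepsilon-\kappa^2/24)\le-50m\varepsilon^2\le-50
\]
for all $i,j$. In particular $P\le1/2$. By Chebyshev's inequality this event
has probability at most $12e^{m\kappa^2}/(np)\le48e^{2500m\varepsilon^2}/(nR)$.
\qed

\subsection{Proof of Theorem~\ref{thm:sample}}

The design property controls the marginals of $b_j$. Following the scheme of
\cite{KRT}, it remains to estimate the mean empirical width
\[
W_M(T)=\E\sup_{x\in T}|\ip\zeta x|,\qquad
\zeta=\frac1{\sqrt M}\sum_{j=1}^M\xi_jb_j,
\]
where the $\xi_j$ are independent random signs. The expectation includes the
matrices $D_\ell$.

\begin{lemma}\label{lem:width}
If $m\ge\log(2n)$, then $W_M(T)\le Cw(T)$ for every bounded nonempty $T$ and
every $M$.
\end{lemma}

\begin{proof}
Write $b_j=a_{\ell_jk_j}$, and condition on all indices and signs. Then $\zeta$
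has independent centered Gaussian coordinates with variances
\[
\sigma_i^2=\frac1M\sum_{\ell=1}^m
\Big(\sum_{j:\,\ell_j=\ell}\xi_jH_{k_ji}\Big)^2.
\]
By \eqref{eq:gausscontr}, $W_M(T)\le w(T)\,\E\max_i\sigma_i$.

Let $M_\ell=\#\{j:\ell_j=\ell\}$, and call the block $\ell$ heavy if
$M_\ell>2M/m$. For every $i$, the heavy blocks contribute to $\sigma_i^2$ at
most
\[
\frac1M\sum_{\ell\text{ heavy}}M_\ell^2\le\frac4M\sum_\ell(M_\ell-M/m)^2.
\]
The right hand side has expectation at most $4$.

The other blocks contribute $\|A_i\xi\|_2^2$, where $A_i$ is a matrix that
depends only on the indices. Its rows have disjoint supports and squared norms
$M_\ell/M\le2/m$. So $\|A_i\|_F\le1$ and $\|A_i\|_{2\to2}^2\le2/m$. By
\eqref{eq:HW} and a union bound,
$\E\max_i\|A_i\xi\|_2\le1+C\sqrt{\log(2n)/m}$. Altogether
$\E\max_i\sigma_i\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We may subtract $f(0)$ from $f$. Given the $D_\ell$, the $b_j$ are independent,
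and the mean of $f(\ip{b_j}{x})$ is $\av f(Y(x))$. By symmetrization, the
expected error is at most $\E\sup_{x\in T}|\Delta_f(x)|$ plus
\begin{equation}\label{eq:rad}
\frac2M\,\E\sup_{x\in T}\Big|\sum_j\xi_jf(\ip{b_j}{x})\Big|.
\end{equation}
The first term is bounded by Proposition~\ref{prop:general} in case (a) and by
\eqref{eq:cosmean} in case (b). By contraction and Lemma~\ref{lem:width}, the
quantity \eqref{eq:rad} is at most $4W_M(T)/\sqrt M\le Cw(T)/\sqrt M$.

It remains to bound \eqref{eq:rad} by $C\sqrt{n\log R/M}$ when $f=\cos-1$.
Condition on the matrix $\Phi$ with rows $b_j$, and let
$\beta^2=\|\Phi\|_F^2/(Mn)$, so that $\E\beta^2=1$. The process
$M^{-1/2}\sum_j\xi_jf(\ip{b_j}{x})$ on the ball of radius $R$ vanishes at $0$.
It has subgaussian increments for the pseudometric
\[
\Big(\frac1M\sum_j\big(\cos\ip{b_j}{x}-\cos\ip{b_j}{y}\big)^2\Big)^{1/2}
\le\min\{2,\ M^{-1/2}\|\Phi(x-y)\|_2\}.
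\]
The image of the ball under $M^{-1/2}\Phi$ is isometric to an ellipsoid in
$\R^n$ with semi-axes $\alpha_i\ge0$, where $\sum_i\alpha_i^2=nR^2\beta^2$. Its
$u/2$-neighborhood lies in the ellipsoid with semi-axes
$(2\alpha_i^2+u^2/2)^{1/2}$. Comparing volumes, the covering number at scale
$u$ is at most
\[
\prod_{i=1}^n(2+8\alpha_i^2/u^2)^{1/2}\le(2+8R^2\beta^2/u^2)^{n/2}.
\]
Theorem~\ref{thm:dudley} and Jensen's inequality now bound \eqref{eq:rad} by
\[
\frac C{\sqrt M}\int_0^2\sqrt{n\log(2+8R^2/u^2)}\,du
\le C\sqrt{\frac{n\log R}M}.\qedhere
\]
\end{proof}

\subsection{Proofs of the extensions}

For \eqref{eq:W}, take the grid $\X$ with $R=1$ and $\eta=(nm)^{-1/2}$. By
\eqref{eq:orth}, rounding to $\X$ changes the expected supremum by at most
$2\eta\sqrt n=2/\sqrt m$. Let $\hat x\in\X$ maximize the Wasserstein distance.
Carry out Steps 2 and 3 once, with the levels $1$ and $0$ in place of
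$\theta_{2s}$ and $\theta_s$. Then there are no old letters,
$v_i=\hat x_i^2$, $r_0=\|\hat x\|_2$ and $r_{2n}=0$. By
Lemma~\ref{lem:replace} and \eqref{eq:orth}, the expected distance between
$\mu_{\hat x}$ and the empirical distribution of the entries of $\tilde Y$ is
at most $C\sqrt{\log(2nm)/m}$.

Fix $k$, and let $y_t\in\R^m$ be the $k$-th row of $\tilde Y^{(t)}$. For
$u\in\R^m$, Lemma~\ref{lem:replace}(i) shows that the $t$-th increment of
$\exp(\mathrm i\ip{u}{y_t}-r_t^2\|u\|_2^2/2)$ has mean zero given $\G_t$. The
first letter determines $\|\hat x\|_2$. Hence, given $\G_1$, each row of
$\tilde Y$ consists of $m$ independent $N(0,\|\hat x\|_2^2)$ variables. If $G$
is their distribution function, the empirical distribution of one row has
expected distance at most $m^{-1/2}\int\sqrt{G(1-G)}\le C/\sqrt m$ from this
law. Averaging over the rows and using the convexity of $d_W$ proves
\eqref{eq:W}.

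For the radial kernels, condition on the $D_\ell$. The mean of
$\cos\ip{S_jb_j}{x}$ differs from the kernel by $\E_S\Delta_{\cos}(Sx)$. By
\eqref{eq:cosmean} with radius $2+SR$ and Jensen's inequality, the expected
supremum of its absolute value is at most $C\sqrt{\log(nR)/m}$. The covering
argument above applies to the rows $S_jb_j$, since $\E\beta^2\le1$. \qed

\section{Appendix}

\subsection{Talagrand's transportation inequality}

Let $\gamma_m$ be the standard Gaussian measure on $\R^m$, and let $G_0$ be the
standard normal distribution function.

\begin{theorem}[\cite{Ta}]\label{thm:talagrand}
Let $\nu$ be a probability measure with density $q$ with respect to
$\gamma_m$. Let $G_\ell(\,\cdot\,|\,z_1,\dots,z_{\ell-1})$ be the conditional
distribution function of the $\ell$-th coordinate under $\nu$, and put
$\Psi(z)_\ell=G_0^{-1}(G_\ell(z_\ell\,|\,z_1,\dots,z_{\ell-1}))$. Then $\Psi$
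maps $\nu$ to $\gamma_m$, and
\[
\int\|z-\Psi(z)\|_2^2\,d\nu\le2\int\log q\,d\nu.
\]
\end{theorem}

This is the one-dimensional inequality of \cite{Ta} for the monotone coupling,
summed over the coordinates with the chain rule for relative entropy. The
formula shows that $\Psi$ is jointly measurable when $q$ depends measurably on
a parameter.

\subsection{Suprema of random processes}

\begin{theorem}[Dudley, see {\cite[Corollary 2.2.8]{VW}}]\label{thm:dudley}
Let $(X_x)$ be a separable process with $\|X_x-X_y\|_{\psi_2}\le\varrho(x,y)$
for a pseudometric $\varrho$ with covering numbers $N(u)$. Then, for $d>0$,
\[
\E\sup_{\varrho(x,y)\le d}|X_x-X_y|\le C\int_0^d\sqrt{\log N(u)}\,du.
\]
\end{theorem}

The following facts are in \cite[Chapters 4 and 6]{LT}. Let $b_j$ be
independent random vectors, $\xi_j$ independent random signs, and $f$ a
$1$-Lipschitz function with $f(0)=0$. Symmetrization and contraction state that
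\begin{align*}
\E\sup_{x\in T}\Big|\sum_j\big(f(\ip{b_j}{x})-\E f(\ip{b_j}{x})\big)\Big|
&\le2\,\E\sup_{x\in T}\Big|\sum_j\xi_jf(\ip{b_j}{x})\Big|\\
&\le4\,\E\sup_{x\in T}\Big|\sum_j\xi_j\ip{b_j}{x}\Big|.
\end{align*}
For a fixed diagonal matrix $\Sigma$ and a standard Gaussian vector $g$,
\begin{equation}\label{eq:gausscontr}
\E\sup_{x\in T}|\ip{\Sigma g}{x}|\le\|\Sigma\|_{2\to2}\,w(T).
\end{equation}

\subsection{Concentration inequalities}

If $U$ is an $L$-Lipschitz function of a standard Gaussian vector, then
$\PP(U\ge\E U+t)\le e^{-t^2/(2L^2)}$. If $U$ is a function of $m$ independent
variables and changes by at most $b$ when one of them is replaced, then
$\PP(U\ge\E U+t)\le e^{-2t^2/(mb^2)}$. Both inequalities are in \cite{BLM}. For
a fixed matrix $A$ and a vector $\xi$ of independent random signs,
\cite[Theorem 2.1]{RV} gives
\begin{equation}\label{eq:HW}
\PP\big(\|A\xi\|_2\ge\|A\|_F+t\big)\le2\exp\big(-ct^2/\|A\|_{2\to2}^2\big).
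\end{equation}

\end{document}
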